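\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of $\ell^1$-algebras]{Rigidity of the involutive Banach algebras associated with topological dynamical systems and discrete groups}
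\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homeomorphism $\sigma$ of a compact Hausdorff space $X$ gives rise to a crossed product Banach algebra $\ell^1(\Sigma)$, where $\Sigma=(X,\sigma)$. We show that $\ell^1(\Sigma)$, regarded merely as a complex algebra, determines $\Sigma$ up to conjugacy and reversal of time on an invariant clopen set. Nothing is assumed about the dynamics, and isomorphisms need not respect the norm, the involution, or $C(X)$. The same method shows that the algebra $\ell^1(G)$ determines any discrete group $G$ modulo its FC-centre, and that it determines $G$ itself when the FC-centre is central and torsion-free. This covers all ICC groups and all torsion-free nilpotent groups. Centrality cannot be dropped: we construct two non-isomorphic torsion-free polycyclic groups whose $\ell^1$-algebras, and hence whose group $C^*$-algebras, are $^*$-isomorphic.
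\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be discrete groups. By a theorem of Wendel \cite{W}, an isometric isomorphism between $\ell^1(G)$ and $\ell^1(H)$ comes from a character and an isomorphism of the groups. The problem changes in nature when the word ``isometric'' is removed. For the integers it was solved by Beurling and Helson \cite{BH}, who showed that an invertible element of $\ell^1(\Z)$ with bounded positive and negative powers is a multiple of a group element. Cohen \cite{C} then described all homomorphisms for abelian groups. For non-abelian groups there are results for homomorphisms that are contractive \cite{Gr} or of small norm \cite{KW}, but the commutative proofs for arbitrary norm depend on the dual group.

The algebra $\ell^1(\Z)$ has a second noncommutative generalisation, the crossed product $\ell^1(\Sigma)$ of a dynamical system $\Sigma=(X,\sigma)$. In \cite{DST,DT}, de Jeu, Svensson and Tomiyama began to translate dynamical properties of $\Sigma$ into properties of this algebra. For example, it is shown in \cite{DT} that spectral synthesis holds for $\ell^1(\Sigma)$ exactly when there are no periodic points. The question behind such results is how much of $\Sigma$ is contained in the algebra. For the enveloping $C^*$-algebra $C^*(\Sigma)$ a great deal is lost: it remembers a minimal Cantor system only up to strong orbit equivalence \cite{GPS}. Systems have been recovered from their algebras under additional assumptions on the isomorphism. Boyle and Tomiyama \cite{BT} treat isomorphisms of $C^*$-algebras that preserve $C(X)$, for topologically free systems. Choi, Gardella and Thiel \cite{CGT} treat isometric isomorphisms of $L^p$-crossed products, and Gardella and Roland \cite{GR} have recently extended Wendel's isometric theorem to $\ell^1$-crossed products.

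We show that, for $\ell^1(\Sigma)$, no such assumption is needed. According to Theorem~\ref{t:dynamics}, two of these algebras are isomorphic as complex algebras if and only if the systems are conjugate, after time has been reversed on an invariant clopen subset. This holds for all compact Hausdorff spaces and all homeomorphisms.

For groups, recall that the FC-centre $\FC(G)$ is the union of the finite conjugacy classes, and that $G$ is ICC if $\FC(G)$ is trivial. Theorem~\ref{t:groups} asserts that $\ell^1(G)\cong\ell^1(H)$ always implies $G/\FC(G)\cong H/\FC(H)$, and that it implies $G\cong H$ when $\FC(H)$ is central and torsion-free. For ICC groups, every isomorphism is one of Wendel's followed by an inner automorphism. One might then expect all torsion-free groups to be determined by their algebras, but Theorem~\ref{t:example} gives two polycyclic groups for which this fails. They also answer in the negative the question whether every torsion-free group is determined by its reduced $C^*$-algebra. See \cite{ER} for this question and for a positive answer for finitely generated torsion-free 2-step nilpotent groups; we are not aware of an earlier counterexample.

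Both rigidity theorems come from Theorem~\ref{t:packets}, a noncommutative substitute for the theorems of Beurling--Helson and Cohen. It says that, for any bounded group of invertible elements, the algebra is generated as a right module by finitely many elements that the group displaces without spreading them out. The closest earlier result known to us is the height criterion of Ioana, Popa and Vaes \cite[Theorem~3.1]{IPV} for group von Neumann algebras. It yields $G\cong H$ in the special case of a trace-preserving $^*$-isomorphism between the $\ell^1$-algebras of two countable ICC groups. Our proof is different and uses no Hilbert space. It is a minimisation argument in the spirit of the concentration-compactness principle of Lions \cite{L}.

The isomorphism problem for actions of groups other than $\Z$ on non-trivial spaces is not settled here, although Theorem~\ref{t:packets} is proved in that generality.

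\smallskip

The material is arranged in the following way.

Section~\ref{s:prelim} fixes the notation and states Theorem~\ref{t:packets}.

Section~\ref{s:dynamics} deals with dynamical systems. The principal results are Proposition~\ref{p:BH} (on elements with bounded powers) and Theorem~\ref{t:dynamics} (recovering the system).

Section~\ref{s:groups} deals with groups. The principal results are Proposition~\ref{p:decomposition} (on bounded groups in $\ell^1(H)$) and Theorem~\ref{t:groups} (recovering the group).

Section~\ref{s:example} constructs the polycyclic examples, and can be read independently.

Appendix~\ref{s:appendix} proves Theorem~\ref{t:packets}, in the abstract setting that Sections~\ref{s:dynamics} and~\ref{s:groups} share.

\section{Preliminaries}\label{s:prelim}

In this section we introduce the algebras, and the two notions of concentration with which we work. An \emph{isomorphism} of algebras is a complex linear multiplicative bijection.

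\subsection{Crossed products and tight sets}

Let a discrete group $H$ act on a unital commutative $C^*$-algebra $D$. The Banach algebra $\ell^1(H,D)$ consists of the series $a=\sum_h a_hh$ with $a_h\in D$ and $\|a\|=\sum_h\|a_h\|<\infty$. Its product and involution are determined by $hfh^{-1}=h(f)$ for $f\in D$, and $h^*=h^{-1}$. For $F\subset H$ we put $a|_F=\sum_{h\in F}a_hh$, and we call $\|a|_{H\setminus F}\|$ the \emph{mass of $a$ outside $F$}.

For $D=\C$ this is $\ell^1(H)$. A dynamical system $\Sigma=(X,\sigma)$ consists of a non-empty compact Hausdorff space and a homeomorphism. Its algebra is $\ell^1(\Sigma)=\ell^1(\Z,C(X))$, where the generator of $\Z$ is written as $\delta$, and $\delta f\delta^{-1}=f\circ\sigma^{-1}$. These algebras have faithful $^*$-representations on Hilbert spaces, so they are semisimple. By Johnson's theorem \cite{J}, every isomorphism between semisimple Banach algebras is continuous.

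\begin{definition}
A subset of $\ell^1(H,D)$ is \emph{tight} if it is bounded and, for every $\eps>0$, there is a finite $F\subset H$ outside which each of its elements has mass at most $\eps$.
\end{definition}

Sums, products and closures of tight sets are tight. In $\ell^1(H)$, the tight sets are the relatively compact ones.

\begin{lemma}\label{l:CX}
A bounded linear map $\theta:C(X)\to\ell^1(H,D)$ sends the unit ball to a tight set.
\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$, pairwise disjoint finite sets $F_n$, and $f_n$ in the unit ball, such that $\|\theta(f_n)|_{F_n}\|>\eps$. Choose functionals $\varphi_n$ with $|\varphi_n(a)|\le\|a|_{F_n}\|$ and $\varphi_n(\theta(f_n))>\eps$, and put $\mu_n=\varphi_n\circ\theta$. Then $\|\sum c_n\mu_n\|\le\|\theta\|\max|c_n|$ for finite sums, so $\sum\mu_n$ is weakly unconditionally Cauchy. Since $C(X)^*$ is weakly sequentially complete, the Orlicz--Pettis theorem shows that the series converges in norm. This contradicts $\|\mu_n\|>\eps$.
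\end{proof}

\subsection{Packets}

Let $G$ be a bounded subgroup of the group of invertible elements of $\ell^1(H,D)$. We put
\[
C=\sup_{g\in G}\|g\|,\qquad \nu(a)=\sup_{g\in G}\|ga\|.
\]
Then $\|a\|\le\nu(a)\le C\|a\|$, and $\nu(gah)=\nu(a)$ for $g\in G$ and $h\in H$.

\begin{definition}
For a map $\alpha:G\to H$, let $V_\alpha$ be the set of all $\xi$ such that $\{g\xi\alpha(g)^{-1}:g\in G\}$ is tight. Its elements are the \emph{packets with path $\alpha$}.
\end{definition}

Each $V_\alpha$ is a closed linear subspace. It is not obvious that non-zero packets exist. The following result, proved in Appendix~\ref{s:appendix}, shows that there are many.

\begin{theorem}\label{t:packets}
Let $G$ be a bounded subgroup of the group of invertible elements of $\ell^1(H,D)$. Then $D$ embeds unitally and equivariantly in a commutative $C^*$-algebra $D'$ with an action of $H$, such that
\[
1=\xi_1\eta_1+\dots+\xi_m\eta_m
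\]
for certain packets $\xi_i\in\ell^1(H,D')$ and elements $\eta_i\in\ell^1(H,D')$. If $D=\C$, one can take $D'=\C$.
\end{theorem}

\section{Rigidity: dynamical systems}\label{s:dynamics}

In this section $\Sigma=(X,\sigma)$ and $\Sigma'=(Y,\tau)$ are arbitrary dynamical systems. We first show that an isomorphism of their algebras approximately respects degrees. We then construct a conjugacy by means of a Fredholm index.

\subsection{Slopes}

\begin{proposition}\label{p:BH}
Let $u\in\ell^1(\Sigma')$ be invertible, with $\sup_{n\in\Z}\|u^n\|<\infty$. For $\lambda\in\R$, let $J_\lambda$ be the set of all $b$ such that $\{u^nb\,\delta^{-\lfloor\lambda n\rfloor}:n\in\Z\}$ is tight. Then the $J_\lambda$ are closed right ideals, and $\ell^1(\Sigma')$ is the direct sum of finitely many of them.
\end{proposition}

\begin{proof}
Conjugation by $\delta$ preserves the norm of each coefficient, so the conjugates of an element under the powers of $\delta$ form a tight set. Hence $J_\lambda$ is a closed right ideal. If $b=\sum b_\lambda$ is a finite sum with $b_\lambda\in J_\lambda$, then
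\begin{equation}\label{e:component}
b_\lambda=\lim_{n\to+\infty}u^{-n}\big((u^nb)|_{[\lambda n-\sqrt n,\,\lambda n+\sqrt n]}\big),
\end{equation}
so the sum of the $J_\lambda$ is direct.

Write $1=\sum_{i=1}^m\xi_i\eta_i$ in $\ell^1(\Z,D')$ as in Theorem~\ref{t:packets}, with $\xi_i\ne0$, and let $\alpha_i(n)$ be the value at $u^n$ of the path of $\xi_i$. Let $\xi$ be one of these packets and $\alpha$ its path. The set $\cK=\{u^n\xi\delta^{-\alpha(n)}:n\in\Z\}$ is tight, and its elements have norm at least some $c>0$. Put $d_k(n)=\alpha(n+k)-\alpha(n)$. For $\zeta=u^n\xi\delta^{-\alpha(n)}$ we have
\[
u^k\zeta\in\cK\,\delta^{d_k(n)}\quad\text{and}\quad u^k\zeta=\sum_i(u^k\xi_i)\eta_i\zeta .
\]
Hence there is an integer $R$, independent of $n$ and $k$, such that $u^k\zeta$ has mass less than $c/2$ outside the $R$-neighbourhood of $d_k(n)$, and also outside that of $\{\alpha_1(k),\dots,\alpha_m(k)\}$. These two neighbourhoods must meet. Thus each $d_k$ takes at most $M=m(4R+1)$ values.

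In particular $M'=\sup|d_1|$ is finite. Since $|d_k(n+1)-d_k(n)|\le2M'$, the range of $d_k$ has diameter at most $2MM'$. Comparing $d_k(n)$ with $d_k(0)$, we see that $\alpha(n+k)-\alpha(n)-\alpha(k)$ is bounded. Therefore $\alpha(n)=\lambda n+O(1)$ for some $\lambda\in\R$.

It follows that $1$ is a finite sum of elements $p_\lambda$ of the right ideals of $\ell^1(\Z,D')$ that are defined like the $J_\lambda$. Formula \eqref{e:component} is valid there too, and with $b=1$ it shows that $p_\lambda\in\ell^1(\Sigma')$. So $p_\lambda\in J_\lambda$, and $b=\sum p_\lambda b$ for all $b$.
\end{proof}

We say that an isomorphism $\theta:\ell^1(\Sigma)\to\ell^1(\Sigma')$ has \emph{slope $\lambda$} if
\[
\{\theta(f\delta^n)\,\delta^{-\lfloor\lambda n\rfloor}: f\in C(X),\ \|f\|\le1,\ n\in\Z\}
\]
is tight.

\begin{proposition}\label{p:slope}
Let $\theta:\ell^1(\Sigma)\to\ell^1(\Sigma')$ be an isomorphism. There are finite partitions of $X$ and $Y$ into invariant clopen sets $X_i$ and $Y_i$, such that $\theta$ is the direct sum of isomorphisms $\theta_i:\ell^1(X_i,\sigma)\to\ell^1(Y_i,\tau)$, where $\theta_i$ has a slope $\lambda_i\neq0$ and $\theta_i^{-1}$ has slope $1/\lambda_i$.
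\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:BH} to $u=\theta(\delta)$. Each $J_\lambda$ is invariant under left multiplication by $u^{\pm1}$. It is also invariant under $\theta(C(X))$, by Lemma~\ref{l:CX} and the relation $u^n\theta(f)=\theta(f\circ\sigma^{-n})u^n$. So the $J_\lambda$ are two-sided ideals, and the components $p_\lambda$ of $1$ are central idempotents.

If $p=\sum p_n\delta^n$ is a central idempotent of either algebra, then $t\mapsto\sum e^{int}p_n\delta^n$ is a continuous path of central idempotents. Distinct commuting idempotents have distance at least $1$, so the path is constant. Hence $p$ is the characteristic function of an invariant clopen set.

Thus $\theta$ splits into summands, and these have slopes by Lemma~\ref{l:CX}. Doing the same for their inverses, we obtain summands $\theta_i$ such that $\theta_i$ and $\theta_i^{-1}$ have slopes $\lambda_i$ and $\lambda_i'$. The identity $\theta_i^{-1}\theta_i$ then has slope $\lambda_i\lambda_i'$, so $\lambda_i\lambda_i'=1$.
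\end{proof}

\subsection{Links}

Until Theorem~\ref{t:dynamics}, we assume that $\theta$ has slope $\lambda>0$ and that $\theta^{-1}$ has slope $1/\lambda$. This assumption is symmetric in $\theta$ and $\theta^{-1}$.

Let $(e_k)$ be the standard basis of $\ell^1(\Z)$, and let $Se_k=e_{k+1}$. For $x\in X$ there is a contractive representation $\pi_x$ of $\ell^1(\Sigma)$ on $\ell^1(\Z)$, cf.\ \cite{DT2}, given by
\[
\pi_x(\delta)=S,\qquad\pi_x(f)e_k=f(\sigma^kx)e_k.
\]
It depends strongly continuously on $x$, and $S\pi_{\sigma x}(a)=\pi_x(a)S$. If $a$ and $\xi$ range over tight sets and $x$ over $X$, then $\pi_x(a)\xi$ ranges over a tight set. We define $\pi_y$ for $y\in Y$ likewise, and put $\rho_y=\pi_y\circ\theta$.

An \emph{intertwiner from $x$ to $y$} is a bounded operator $T$ on $\ell^1(\Z)$ with $T\pi_x(a)=\rho_y(a)T$ for all $a$. A \emph{link} is an invertible intertwiner. The following facts are immediate from the definitions.

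\begin{lemma}\label{l:intertwiners}\quad
\begin{enumerate}
\item The map $T\mapsto Te_0$ is a bijection from the intertwiners from $x$ to $y$ onto $\{\xi:\rho_y(f)\xi=f(x)\xi\text{ for all }f\in C(X)\}$. One has $Te_n=\rho_y(\delta^n)Te_0$, and hence $\|T\|\le\|\theta\|\|Te_0\|$.
\item If $T$ ranges over intertwiners, between arbitrary points, with $Te_0$ in a given compact set, and $n$ ranges over $\Z$, then the vectors $S^{-\lfloor\lambda n\rfloor}Te_n$ form a relatively compact set.
\item If $T$ is a link from $x$ to $y$, then $S^{-m}TS^n$ is a link from $\sigma^nx$ to $\tau^my$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:links}
There is a compact $\cK\subset\ell^1(\Z)$ such that, for every $y\in Y$, there are $x\in X$ and a link $T$ from $x$ to $y$ with $Te_0,T^{-1}e_0\in\cK$.
\end{lemma}

\begin{proof}
We call a vector \emph{controlled} if it lies in a compact set that depends only on $\theta$. Let $p\Z$ be the stabiliser of $y$, with $p=0$ if $y$ is aperiodic. Let $\cR=\ell^1(p\Z)$ act on $\ell^1(\Z)$ by convolution, and let $Q_j$ be the coordinate projection for $j+p\Z$. Each $Q_j$ is a strong limit of operators $\pi_y(f)$ with $f\in C(Y)$ and $\|f\|\le1$.

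\emph{Step 1: an idempotent of rank one.}
By Lemma~\ref{l:CX}, the bounded abelian group $\rho_y(C(X,\T))$ has relatively compact orbits. Its strong closure is therefore a compact abelian group, so the joint eigenvectors of $\rho_y(C(X))$ span a dense subspace. Let $x\in X$, and let $f$ run through functions with $0\le f\le1$ and $f(x)=1$ whose supports shrink to $x$. Then $\rho_y(f)$ converges strongly to an idempotent $E_x$ onto the eigenspace for $x$. We have $\|E_x\|\le\|\theta\|$ and, by Lemma~\ref{l:CX}, all vectors $S^{-k}E_xe_k$ lie in a compact set $\cK_0$ that depends only on $\theta$.

Fix $x$ with $E=E_x\neq0$. The operator $E\rho_y(f\delta^n)E$ equals $f(x)\rho_y(\delta^n)E$ if $\sigma^nx=x$, and is zero otherwise. So the elements of $E\pi_y(\ell^1(\Sigma'))E$ commute. If $p=0$, the strong closure of the range of $\pi_y$ contains all matrix units, and hence $E$ has rank one. If $p>0$, then $\ell^1(\Z)=\cR^p$, and the range of $\pi_y$ is the commutant $M_p(\cR)$ of $S^p$. Hence $E\in M_p(\cR)$ has rank at most one at each character of $\cR$. The characters form a circle, so the rank is one everywhere.

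\emph{Step 2: a generator.}
We claim that there is $p_0$, depending only on $\theta$, for which one can find $c\in\Z$, a vector $\xi=E\xi$, and $r_0,\dots,r_{p_0}\in\cR$, such that $S^{-c}\xi$ and the $r_j$ are controlled and
\begin{equation}\label{e:generator}
\sum_{j=0}^{p_0} r_jS^{-j}Q_{c+j}\,\xi=e_c .
\end{equation}

The idempotent induced by $E$ on $\ell^1(\Z/p\Z)$ has rank one. Write its matrix as $(a_jb_k)$, with $\|a\|_1=1$. Then $\sum a_kb_k=1$ and $1\le\|b\|_\infty\le\|\theta\|$. Choose $R$ such that the elements of $\cK_0$ have mass at most $1/(4\|\theta\|)$ outside $[-R,R]$, and choose $k$ with $|b_k|\ge1/2$. Inspection of the $k$th column shows that $a$ has mass at most $1/(2\|\theta\|)$ outside $k+[-R,R]$. Hence $|a_cb_c|\ge\gamma:=1/(4R+2)$ for some $c$.

Write $Q_cEe_c=re_c$ with $r\in\cR$. The coefficients of $r$ have sum $a_cb_c$. Choose $p_0$ such that the elements of $\cK_0$ have mass at most $\gamma/4$ outside $[-p_0,p_0]$. If $p=0$ or $p>p_0$, then the constant term of $r$ has modulus at least $3\gamma/4$, and the remainder has norm at most $\gamma/4$. So $r$ lies in a fixed compact set of invertible elements. We take $\xi=Ee_c$, $r_0=r^{-1}$, and $r_j=0$ for $j>0$.

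If $0<p\le p_0$, we take $c=0$ instead. Then \eqref{e:generator} asks for a column $\xi=E\xi$ and a row $\eta$ over $\cR$ with $\eta\xi=1$. These exist for every idempotent of rank one in $M_p(\cR)$. Indeed, a complex line bundle over the circle has a nowhere vanishing section. Approximate it by a trigonometric polynomial and apply $E$ to obtain $\xi$, and put $\eta=(\xi^*\xi)^{-1}\xi^*$, using Wiener's lemma. For idempotents $E'$ near $E$ one can use $\xi'=E'\xi$ and $\eta'=(\eta\xi')^{-1}\eta$. Our $E$ lies in a fixed compact set of idempotents of rank one, so controlled choices are possible. This proves the claim.

\emph{Step 3: invertibility.}
Let $T$ be the intertwiner from $x$ to $y$ with $Te_0=\xi$. Its range is invariant under $\pi_y(\ell^1(\Sigma'))$, so it is an ideal of the convolution algebra $\ell^1(\Z)$. Its closure contains $e_c$ by \eqref{e:generator}. Hence $T$ is surjective. The same argument, applied to $\theta^{-1}$ and $x$, gives a surjective intertwiner $T'$ from some $y'\in Y$ to $x$. The surjective operator $TT'$ commutes with $S$, so it is convolution by an invertible element. Thus $T'$ is bijective, and therefore so is $T$.

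\emph{Step 4: control.}
The operator $T^{-1}Q_jT$ is a strong limit of operators $\pi_x(\theta^{-1}(f))$ with $\|f\|\le1$. So $T^{-1}Q_j\xi=T^{-1}Q_jTe_0$ is controlled, by Lemma~\ref{l:CX}. By \eqref{e:generator}, so is
\[
T^{-1}e_c=\sum_j\pi_x\big(\theta^{-1}(r_j\delta^{-j})\big)\,T^{-1}Q_{c+j}\xi .
\]
Thus $T_1=S^{-c}T$ is a link for which $T_1e_0$ and $T_1^{-1}e_0$ are controlled. Choose $n$ with $|\lambda n+c|\le\lambda$. Then $T_2=TS^n$ is a link from $\sigma^nx$ to $y$. The vectors $T_2e_0=S^cT_1e_n$ and $T_2^{-1}e_0=S^{-n}T_1^{-1}e_{-c}$ are controlled by Lemma~\ref{l:intertwiners}(2), applied to $\theta$ and to $\theta^{-1}$.
\end{proof}

Links match the orbits of the two systems. To match points we use an index, of the kind that is familiar for topological full groups \cite{GPS2}. Let $P$ be the coordinate projection for $\{0,1,2,\dots\}$. For an invertible operator $T$ with $[P,T]$ compact, let $\ind T$ be the Fredholm index of $PTP$ on the range of $P$. This is a homomorphism on the group of all such operators, and $\ind S=-1$. Since $\lambda>0$, Lemma~\ref{l:intertwiners}(2) gives
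\begin{equation}\label{e:commutator}
\|[P,T]e_n\|\to0\qquad(|n|\to\infty),
\end{equation}
uniformly over the intertwiners with $Te_0$ in a given compact set. The norm of an operator on $\ell^1(\Z)$ is the supremum of the norms of its columns. So $[P,T]$ is compact, and every link has an index.

\begin{proposition}\label{p:conjugacy}
For each $y\in Y$ there is a unique $\phi(y)\in X$ from which there is a link of index zero to $y$. The map $\phi:Y\to X$ is a homeomorphism, and $\phi\circ\tau=\sigma\circ\phi$.
\end{proposition}

\begin{proof}
If $T$ is a link from $x$ to $y$ of index $j$, then $TS^j$ is a link from $\sigma^jx$ to $y$ of index zero. This proves existence.

Let $T$ and $T'$ be links of index zero from $x$ and from $x'$ to $y$. Then $T'^{-1}T$ intertwines $\pi_x$ with $\pi_{x'}$, so it is convolution by an element supported on $\{k:\sigma^kx'=x\}=k_0+p\Z$, where $p\Z$ is the stabiliser of $x'$. Write $T'^{-1}T=S^{k_0}r$ with $r\in\ell^1(p\Z)$. If $p=0$ then $r$ is a scalar, and if $p>0$ then $PrP$ is the direct sum of $p$ copies of one operator. In both cases $k_0=\ind r\in p\Z$, so $x=x'$.

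The corresponding map for $\theta^{-1}$ is inverse to $\phi$. Passing from $T$ to $S^{-1}TS$ shows that $\phi\circ\tau=\sigma\circ\phi$.

For continuity it suffices to show that every net $y_i\to y$ has a subnet along which $\phi(y_i)\to\phi(y)$. Choose links $T_i$ from $x_i$ to $y_i$ as in Lemma~\ref{l:links}, and pass to a subnet along which $x_i\to x$ and the vectors $T_i^{\pm1}e_0$ converge. By Lemma~\ref{l:intertwiners}(1), the $T_i^{\pm1}$ are uniformly bounded and converge strongly. Their limits are $T^{\pm1}$, for a link $T$ from $x$ to $y$. The uniformity in \eqref{e:commutator} shows that $[P,T_i]\to[P,T]$ in norm. Since $[P,T]$ is compact, we have
\[
P_i:=T_i^{-1}PT_i=P+T_i^{-1}[P,T_i]\ \longrightarrow\ P_\infty:=T^{-1}PT
\]
in norm. So $U_i=P_\infty P_i+(1-P_\infty)(1-P_i)$ is a compact perturbation of $1$ that tends to $1$. Eventually it is invertible, of index zero. As $U_iP_i=P_\infty U_i$, the invertible operator $TU_iT_i^{-1}$ commutes with $P$, and has index zero as well. Hence $\ind T_i$ is eventually equal to $j=\ind T$, and $\phi(y_i)=\sigma^jx_i\to\sigma^jx=\phi(y)$.
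\end{proof}

We now drop the assumption on the slope. As in \cite{DT}, the noncommutative kernel $\operatorname{Ker}(\Omega)$ of an invariant closed set $\Omega$ is the ideal of elements all of whose coefficients vanish on $\Omega$.

\begin{theorem}\label{t:dynamics}
Let $\Sigma=(X,\sigma)$ and $\Sigma'=(Y,\tau)$ be dynamical systems. The following are equivalent:
\begin{enumerate}
\item $\ell^1(\Sigma)$ and $\ell^1(\Sigma')$ are isomorphic as complex algebras;
\item $\ell^1(\Sigma)$ and $\ell^1(\Sigma')$ are $^*$-isomorphic;
\item There are a homeomorphism $\phi:Y\to X$ and a partition of $Y$ into invariant clopen sets $Y_+$ and $Y_-$, possibly empty, such that $\sigma\circ\phi=\phi\circ\tau^{\pm1}$ on $Y_\pm$.
\end{enumerate}
In that case, for a given isomorphism $\theta$, one can choose $\phi$ such that $\theta(\operatorname{Ker}(\phi(\Omega)))=\operatorname{Ker}(\Omega)$ for every invariant closed $\Omega\subset Y$.
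\end{theorem}

\begin{proof}
The map $\sum f_n\delta^n\mapsto\sum f_n\delta^{-n}$ is a $^*$-isomorphism from the algebra of a homeomorphism onto that of its inverse. So (3) implies (2), which implies (1).

Given an isomorphism $\theta$, decompose it as in Proposition~\ref{p:slope}, and let $Y_-$ be the union of the $Y_i$ with $\lambda_i<0$. After $\tau$ has been replaced by $\tau^{-1}$ on $Y_-$, all slopes are positive. Proposition~\ref{p:conjugacy}, applied to each summand, now gives (3). Finally, $\operatorname{Ker}(\Omega)=\bigcap_{y\in\Omega}\ker\pi_y$, and $\pi_y\circ\theta$ is equivalent to $\pi_{\phi(y)}$.
\end{proof}

\begin{remark}\quad
\begin{enumerate}
\item If $Y$ is connected or has a dense orbit, then (3) says that $\sigma$ is conjugate to $\tau$ or to $\tau^{-1}$.
\item The ideals $\operatorname{Ker}(\Omega)$ are the well behaved closed ideals of \cite{DT}. They are defined in terms of $C(X)$, but the last assertion shows that they are intrinsic to the algebra.
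\item Topological entropy is an invariant of the algebra $\ell^1(\Sigma)$. In contrast, all entropies occur among the minimal Cantor systems that have the same $C^*$-algebra as the dyadic odometer \cite{BHa,GPS}.
\end{enumerate}
\end{remark}

\section{Rigidity: discrete groups}\label{s:groups}

In this section $H$ is an arbitrary discrete group and $A=\ell^1(H)$. To begin with, $G$ is any bounded subgroup of the group of invertible elements of $A$. The group $G\times H$ acts on $A$ by $(g,h)\xi=g\xi h^{-1}$, and this action preserves $\nu$. It permutes the set $\cV$ of all non-zero spaces $V_\alpha$, since $gV_\alpha h$ is the space belonging to the path $x\mapsto\alpha(xg)h$.

\begin{lemma}\label{l:intrinsic}
Let $0\ne\xi\in V_\alpha$.
\begin{enumerate}
\item For $\Lambda\subset G\times H$, the set $\Lambda\xi$ is relatively compact if and only if the set $\{\alpha(g)h^{-1}:(g,h)\in\Lambda\}$ is finite.
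\item $V_\alpha$ consists of all $\zeta$ such that $\Lambda\zeta$ is relatively compact whenever $\Lambda\xi$ is.
\item $V_\beta=V_\alpha$ if $\{\alpha(g)\beta(g)^{-1}:g\in G\}$ is finite, and $V_\beta\cap V_\alpha=\{0\}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g\xi h^{-1}=(g\xi\alpha(g)^{-1})\,\alpha(g)h^{-1}$, and the first factor stays in a compact set that does not contain $0$. This gives (1). Parts (2) and (3) follow by taking for $\Lambda$ the graphs of $\alpha$ and of $\beta$.
\end{proof}

\begin{proposition}\label{p:decomposition}
The group $H$ has finitely many orbits in $\cV$. Every $\zeta\in A$ is uniquely an absolutely convergent sum $\sum_{V\in\cV}\zeta_V$ with $\zeta_V\in V$, and $\sum\|\zeta_V\|\le C^2\|\zeta\|$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:packets}, the spaces in finitely many $H$-orbits span a dense subspace. So it suffices to prove the inequality for a finite sum $\zeta=\sum\xi_j$ of non-zero elements of distinct spaces $V_{\alpha_j}$. For $j\ne l$ and finite $F\subset H$, put
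\[
G_{jl}(F)=\{g\in G:\alpha_j(g)\alpha_l(g)^{-1}\in F\}.
\]
We claim that, whatever $F$ is, these sets do not cover $G$. Granting this, we can choose $g$ such that the $g\xi_j$ have disjoint supports, up to arbitrarily small errors. The inequality then follows from $\|g\zeta\|\le C\|\zeta\|$ and $\|\xi_j\|\le C\|g\xi_j\|$.

Suppose that the claim is false. Take a minimal family of pairs whose sets cover $G$ for some $F$, and let $(j,l)$ be one of these pairs. By minimality there is a net $(g_i)$ such that $\alpha_{j'}(g_i)\alpha_{l'}(g_i)^{-1}$ leaves every finite set, for each of the other pairs $(j',l')$. For fixed $g\in G$ the net $(gg_i)$ has the same property, because $\alpha_k(gx)\alpha_k(x)^{-1}$ takes finitely many values as $x$ varies, by Lemma~\ref{l:intrinsic}(1). Hence $gg_i\in G_{jl}(F)$ eventually.

Let $G\times H$ act diagonally on $A\times A$, and put $v=(\xi_j,\xi_l)$. There is a compact set $\cK\not\ni0$ that contains $xv\alpha_j(x)^{-1}$ for all $x\in G_{jl}(F)$. The set $\cK H$ is closed, since $H$ acts properly on the non-zero vectors. Along a subnet, $g_iv\alpha_j(g_i)^{-1}$ converges to some $v_\infty$, and the previous paragraph shows that the orbit of $v_\infty$ lies in $\cK H$. The action is isometric for $\nu$, so $v$ is in the closure of this orbit. Hence $Gv\subset\cK H$. This means that $\xi_j$ and $\xi_l$ have a common path, which contradicts Lemma~\ref{l:intrinsic}(3).
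\end{proof}

From now on $\theta:\ell^1(G)\to\ell^1(H)$ is an isomorphism, where $G$ is a discrete group. We use it to identify both algebras with $A$.

\begin{lemma}\label{l:stabilisers}\quad
\begin{enumerate}
\item The set $\cV$ does not change when the roles of $G$ and $H$, and of left and right, are exchanged.
\item The stabiliser of each $V\in\cV$ is $\FC(H)$ in $H$, and $\FC(G)$ in $G$.
\item A bounded operator on $A$ that commutes with the left action of $G$ and preserves every $V\in\cV$ is right multiplication by an element of $\ell^1(\FC(H))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preceding results also apply to the right action of $H$ on $\ell^1(G)$. They decompose $A$ into the spaces
\[
W_\beta=\{\zeta:\{\beta(h)\zeta h^{-1}:h\in H\}\text{ is relatively compact}\}\qquad(\beta:H\to G).
\]
Let $0\ne\xi\in V\in\cV$, and let $\zeta\in W_\beta$ be a non-zero component of $\xi$ in this second decomposition. In an $\ell^1$-direct sum, the set of all components of the elements of a relatively compact set is relatively compact. As $G\times H$ permutes the summands, $\Lambda\zeta$ is relatively compact whenever $\Lambda\xi$ is. So $\zeta\in V$. Now Lemma~\ref{l:intrinsic}(2) describes $V$ and $W_\beta$ in the same way in terms of $\zeta$, and hence $V=W_\beta$. This proves (1).

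Let $V=V_\alpha=W_\beta$. Lemma~\ref{l:intrinsic}(1), applied to $\{(\beta(h),h):h\in H\}$, gives $H=F\alpha(G)$ for a finite set $F$. By part (3) of that lemma, $h$ stabilises $V$ exactly when $\{\alpha(g)h\alpha(g)^{-1}:g\in G\}$ is finite, that is, when $h\in\FC(H)$. With (1), this proves (2).

An operator as in (3) is right multiplication by some $a\in A$. For a coset $c$ of $\FC(H)$ we have $V(a|_c)\subset Vc$, and the spaces $Vc$ are distinct. So if $c\ne\FC(H)$, then $V(a|_c)=\{0\}$ for all $V$, whence $a|_c=0$.
\end{proof}

We shall use three classical facts. An element of finite order of $\FC(G)$ lies in a finite normal subgroup of $G$, and a torsion-free group with finite conjugacy classes is abelian \cite[\S14.5]{R}. If $Z$ is torsion-free and abelian, then every invertible element of $\ell^1(Z)$ lies in $z\exp(\ell^1(Z))$ for a unique $z\in Z$; this is the theorem of Bohr and van Kampen \cite{vK}, combined with the Arens--Royden theorem.

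\begin{theorem}\label{t:groups}
Let $G$ and $H$ be discrete groups, and let $\theta:\ell^1(G)\to\ell^1(H)$ be an isomorphism of complex algebras. Then:
\begin{enumerate}
\item $G/\FC(G)\cong H/\FC(H)$;
\item If $\FC(H)$ is central and torsion-free, then $G\cong H$;
\item If $H$ is ICC, then there are an isomorphism $\alpha:G\to H$, a character $\chi:G\to\T$, and an invertible $w\in\ell^1(H)$, such that $\theta(g)=\chi(g)\,w\alpha(g)w^{-1}$ for all $g\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z=\FC(H)$ and $Z'=\FC(G)$. Let $\epsilon$ be a non-zero multiplicative functional on $A$, and let $O$ be the set of $V\in\cV$ on which it does not vanish. The projections onto the sums over the finitely many $H$-orbits in $\cV$ are left multiplications by orthogonal idempotents with sum $1$. The functional $\epsilon$ is non-zero on exactly one of these idempotents. So $O$ is a single $H$-orbit and, by symmetry, a single $G$-orbit. Thus $G/Z'$ and $H/Z$ have commuting simply transitive actions on $O$. This proves (1).

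Suppose that $Z$ is central and torsion-free. Then $\ell^1(Z)$ is the centre of $A$, and it has no non-trivial idempotents because $\widehat Z$ is connected. Applying Lemma~\ref{l:stabilisers}(3) to the projection onto the sum over $O$, we find that $\cV=O$. Moreover, $G$ has no non-trivial finite normal subgroup, since the average over it would be a central idempotent. So $Z'$ is torsion-free and abelian.

Fix $V\in\cV$. A bounded operator $T$ on $V$ that commutes with $Z'$ extends to $A=\bigoplus_{gZ'}gV$ by $g\xi\mapsto gT\xi$. By Lemma~\ref{l:stabilisers}(3), it is multiplication by a unique element of $\ell^1(Z)$. In particular, for $z'\in Z'$ there is $b\in\ell^1(Z)$ with $(z'-b)V=\{0\}$. Since $VH$ spans a dense subspace, $z'=b$. Hence $Z'$ is central, and the centre of $A$ is also equal to $\ell^1(Z')$.

Let $\Lambda$ be the stabiliser of $V$ in $G\times H$. It projects onto $G$ with kernel $Z$, and onto $H$ with kernel $Z'$. By the previous paragraph, it acts on $V$ through a homomorphism $c$ into the group of invertible elements of the centre. Here $c(z',1)=z'$ and $c(1,z)=z^{-1}$. Both $Z$ and $Z'$ are complements to the subgroup of exponentials in that group. Hence the inverse image of the exponentials under $c$ is a complement in $\Lambda$ to both kernels. It is the graph of an isomorphism $\alpha:G\to H$, which proves (2).

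If $Z$ is trivial, then so is $Z'$, and every bounded operator on $V$ is a scalar. So $V=\C w$, and $gw\alpha(g)^{-1}=\chi(g)w$ for a bounded character $\chi$. Proposition~\ref{p:decomposition} gives $wA=A=Aw$, so $w$ is invertible. This proves (3).
\end{proof}

\begin{corollary}
Let $H$ be an ICC group, a torsion-free nilpotent group, or a bi-orderable group, and let $G$ be any discrete group. Then $\ell^1(G)$ and $\ell^1(H)$ are isomorphic if and only if $G$ and $H$ are.
\end{corollary}

\begin{proof}
Groups of the last two kinds are torsion-free and have unique roots. If $z\in\FC(H)$ and $h\in H$, then $(zhz^{-1})^n=h^n$ for some $n\ge1$, so $z$ is central.
\end{proof}

\section{Failure of rigidity: polycyclic groups}\label{s:example}

In this section we show that centrality is needed in Theorem~\ref{t:groups}(2). The idea is to twist a group by a line bundle over the dual of a normal subgroup $Z\cong\Z^n$. The class of such a bundle can be invariant even though the action does not lift to it. The obstruction is a class of order two, of the kind studied by Charlap and Vasquez \cite{CV}. Similar twists of finite groups occur in \cite{EG}.

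We write $e(s)=e^{2\pi is}$. A unitary element of an $\ell^1$-algebra is called \emph{deformable} if it is joined to $1$ by a smooth path of unitary elements of that algebra.

\begin{lemma}\label{l:Klein}
Let $K=\langle x,y\mid xyx^{-1}=y^{-1}\rangle$. Then $y^2$ is deformable in $\ell^1(K)$.
\end{lemma}

\begin{proof}
In the von Neumann algebra of $K$, let $p$ be the spectral projection of $y$ for the upper half circle. Then $xpx^{-1}=1-p$, so $R=xp+px^{-1}$ is a self-adjoint unitary, and $RyR=y^{-1}$. The element $a=(y-y^{-1})p$ is a Lipschitz function of $y$, so it lies in $\ell^1(K)$. Hence so does $[y,R]=(y-y^{-1})R=ax^{-1}-xa$. Therefore
\[
e^{itR}ye^{-itR}=y\cos^2t+y^{-1}\sin^2t-i[y,R]\sin t\cos t\qquad(0\le t\le\pi/2)
\]
is a smooth unitary path in $\ell^1(K)$ from $y$ to $y^{-1}$. Now multiply it by $y$.
\end{proof}

Let $Z\cong\Z^n$ be a normal subgroup of a group $H$, whose centraliser $N$ has finite index. Put $L=\Hom(Z,\Z)$, and regard $Z$ as the group of integral linear forms on $L$. Let $B$ be an integral bilinear form on $L$ such that $\omega(k,k')=B(k,k')-B(k',k)$ is $H$-invariant, and put $q(k)=B(k,k)$. For $h\in H$ the form $hB-B$ is symmetric. So $hq-q$ is congruent modulo $2$ to a linear form $l_h\in Z$. We choose $l_h$ to depend only on $hN$, with $l_1=0$. Then
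\[
c(h,h')=\tfrac12\,(l_h+hl_{h'}-l_{hh'})\in Z
\]
is a normalised $2$-cocycle of $H/N$. Let $H_c$ be the group with underlying set $H$ and product $h*h'=c(h,h')hh'$.

\begin{proposition}\label{p:twist}
If every element of $Z$ is deformable in $\ell^1(N)$, then $\ell^1(H_c)$ and $\ell^1(H)$ are $^*$-isomorphic.
\end{proposition}

\begin{proof}
For $t\in L_\R=\Hom(Z,\R)$, let $\pi_t$ be the unitary representation of $N$ induced from the character $z\mapsto e(z(t))$ of its central subgroup $Z$. It depends only on $t+L$, and these representations separate the points of $\ell^1(N)$.

The group $H$ acts on $C^\infty(L_\R,\ell^1(N))$ by ${}^h\Phi(t)=h\Phi(h^{-1}t)h^{-1}$. Let $\mathcal A$ be the invariant $^*$-subalgebra of those $\Phi$ for which $\pi_t(\Phi(t+k))=\pi_t(\Phi(t))$, for all $t\in L_\R$ and $k\in L$. For $\Phi\in\mathcal A$ there is a unique $[\Phi]\in\ell^1(N)$ such that $\pi_t([\Phi])=\pi_t(\Phi(t))$ for all $t$. Indeed, choose $\chi\in C_c^\infty(L_\R)$ with $\sum_{k\in L}\chi(t+k)=1$. The smooth periodic function $\sum_k(\chi\Phi)(t+k)$ has an absolutely convergent Fourier series $\sum_z b_ze(z(t))$, and $[\Phi]=\sum_zb_zz$ is as required. By uniqueness, $\Phi\mapsto[\Phi]$ is an equivariant $^*$-homomorphism.

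Let $k_1,\dots,k_n$ be a basis of $L$, and put $z_j=B(k_j,\cdot)\in Z$. By assumption there are smooth unitary paths $\gamma_j:\R\to\ell^1(N)$ with $\gamma_j(s+1)=z_j\gamma_j(s)$. Define
\[
W\Big(\sum t_jk_j\Big)=\gamma_1(t_1)\cdots\gamma_n(t_n),\qquad
\psi_h(t)=e\big(\tfrac12(q-hq+l_h)(t)\big).
\]
Replace the argument $t$ by $t+k$, with $k\in L$, and apply $\pi_t$. Then $W$, ${}^hW$ and $\psi_h$ are multiplied by
\[
e(B(k,t)),\qquad e((hB)(k,t)),\qquad e((B-hB)(k,t)),
\]
respectively. The last of these uses the symmetry of $hB-B$ and the choice of $l_h$. So $W^*\psi_h\,{}^hW\in\mathcal A$, and we obtain a unitary element $v_h=[W^*\psi_h\,{}^hW]$ of $\ell^1(N)$.

We have $v_{zh}=v_h$ for $z\in Z$. Since $\psi_h(t)\,{}^h\psi_{h'}(t)=e(c(h,h')(t))\,\psi_{hh'}(t)$, we also have
\[
v_h\cdot hv_{h'}h^{-1}=c(h,h')\,v_{hh'} .
\]
Hence $\theta(h)=v_hh$ is a homomorphism from $H_c$ into the unitary group of $\ell^1(H)$. On $N$ it agrees with the bounded $^*$-automorphism $b\mapsto[W^*bW]$ of $\ell^1(N)$, whose inverse is $b\mapsto[WbW^*]$. So, for each of the finitely many cosets $Nh$, the linear extension of $\theta$ is a bounded bijection from $\ell^1(N*h)$ onto $\ell^1(N)v_hh=\ell^1(Nh)$.
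\end{proof}

It remains to find a case in which the twist changes the group. Let $L$ be the lattice of Hurwitz quaternions, spanned by $1,\mathbf i,\mathbf j,\mathbf k$ and $\varrho=\frac12(1+\mathbf i+\mathbf j+\mathbf k)$. The quaternion group $Q_8$ acts on it by left multiplication. The form
\[
\omega(a,b)=\operatorname{Re}\big(a(\mathbf i+\mathbf j)\bar b\big)
\]
is alternating and invariant. It is integral, because a Hurwitz quaternion of even norm has integer coordinates. Fix an integral bilinear form $B$ whose antisymmetrisation is $\omega$, and put $Z=\Hom(L,\Z)$. Define $q$, $l$ and $c$ as above, with $Q_8$ in the role of $H/N$.

\begin{lemma}\label{l:nonsplit}
Let $\Gamma\to Q_8$ be a surjective homomorphism that sends some central element $\iota$ to $-1$. Then the pull-back of $c$ is non-zero in $H^2(\Gamma,Z)$.
\end{lemma}

\begin{proof}
If $c$ is the coboundary of $m:\Gamma\to Z$, then $l'=l-2m$ is a $1$-cocycle. As $\iota q=q$, we have $l'_\iota=2z$ for some $z\in Z$. The equality $l'_{\gamma\iota}=l'_{\iota\gamma}$ gives $l'_\gamma=z-\gamma z$. So $q'=q+z$, reduced modulo $2$, is $Q_8$-invariant. It satisfies $q'(a+b)=q'(a)+q'(b)+\omega(a,b)$, and hence $q'(a+ga)=\omega(a,ga)$ modulo $2$, for $g\in Q_8$. Therefore
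\[
q'(\mathbf i+\mathbf k)=q'(\mathbf i(1+\mathbf j))=q'(1+\mathbf j)=\omega(1,\mathbf j)=1 .
\]
On the other hand, $\mathbf i+\mathbf k=\varrho+\mathbf i\varrho$ and $\varrho(\mathbf i+\mathbf j)\bar\varrho=\mathbf j+\mathbf k$. So $q'(\mathbf i+\mathbf k)=\omega(\varrho,\mathbf i\varrho)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{t:example}
There are non-isomorphic torsion-free polycyclic groups $G$ and $H$ such that $\ell^1(G)$ and $\ell^1(H)$ are $^*$-isomorphic. In particular, $C^*_r(G)\cong C^*_r(H)$.
\end{theorem}

\begin{proof}
Every finite group is a quotient of a finitely generated torsion-free group by an abelian normal subgroup \cite{AK}. Let $\Gamma_1$ be such a group for $Q_8$. Put $\Gamma=\Gamma_1\times\langle\iota\rangle$, where $\iota$ has infinite order and is sent to $-1$. Let the group $K$ of Lemma~\ref{l:Klein} act on the lattice $\Delta$ with basis $s_0,s_1,d$ by fixing $d$, and by
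\[
ys_0=s_1,\qquad ys_1=s_0+d,\qquad xs_0=-s_0,\qquad xs_1=d-s_1 .
\]

The group $Q=K\times\Gamma$ is torsion-free, polycyclic and virtually abelian. It acts on a lattice $M'$ in such a way that no non-trivial element is unipotent. To see this, let a subgroup $\Z^r$ of finite index act on $(\Z^2)^r$ through powers of a hyperbolic matrix in each factor, and induce. Put
\[
M=(\Delta\otimes Z)\oplus M',\qquad H=M\rtimes Q,
\]
and identify $Z$ with the normal subgroup $d\otimes Z$. Then $H$ acts on $Z$ through $Q_8$, and the centraliser $N$ of $Z$ contains $M$ and $K$. The element $d\otimes z$ is the commutator of $y^2$ and $s_0\otimes z$, so it is deformable in $\ell^1(N)$ by Lemma~\ref{l:Klein}. Proposition~\ref{p:twist} gives a $^*$-isomorphism between $\ell^1(G)$ and $\ell^1(H)$, where $G=H_c$. It extends to the enveloping $C^*$-algebras, which are the reduced ones by amenability.

Both $G$ and $H$ are extensions of $Q$ by the module $M$, so they are torsion-free and polycyclic. In both, $M$ is the Fitting subgroup, because a nilpotent subgroup that contains $M$ acts unipotently on $M'$. If $G$ were isomorphic to $H$, it would therefore split over $M$, and $c$ would vanish in $H^2(Q,M)$. But $d\otimes Z$ is a direct summand of $M$ as a $\Gamma$-module, so this contradicts Lemma~\ref{l:nonsplit}.
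\end{proof}

\appendix

\section{Bounded groups of invertible elements: abstract framework}\label{s:appendix}

In this appendix we prove Theorem~\ref{t:packets}. We let the elements of $G$ break into pieces that move infinitely far apart, and we use an energy to select a limit in which no piece can break up further.

An \emph{extension} is a group $H'\supset H$ that acts on a commutative $C^*$-algebra $D'$, which contains $D$ unitally and $H$-equivariantly. If $D=\C$, we allow only $D'=\C$. The norm $\nu$ is defined on $\ell^1(H',D')$ as before. By a coset we mean a set $c=Hh$ with $h\in H'$. Note that $(ga)|_c=g(a|_c)$ for $g\in G$.

A \emph{configuration} is an extension together with an invertible $w\in\ell^1(H',D')$ such that $\|gw\|\le C$ and $\|(gw)^{-1}\|\le C$ for all $g\in G$. For example, $w=1$ is a configuration. With $k=2C^2$, the \emph{energy} of $w$ is
\[
\cE(w)=\sum_{c}\nu(w|_c)^k\le(C\|w\|)^k .
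\]
For $g\in G$, the element $gw$ is a configuration of the same energy.

Let $(H_i,D_i)_{i\in I}$ be extensions, and fix an ultrafilter on $I$, along which all limits are taken. The ultraproduct $\tilde H$ of the groups acts on the $C^*$-ultraproduct $\tilde D$ of the algebras, and this is again an extension. For a bounded family $a=(a_i)$ with $a_i\in\ell^1(H_i,D_i)$, let $\tilde a$ be the series whose coefficient at $[h_i]\in\tilde H$ is $[(a_i)_{h_i}]\in\tilde D$.

\begin{lemma}\label{l:ultraproduct}
The map $a\mapsto\tilde a$ is a homomorphism into $\ell^1(\tilde H,\tilde D)$, with $\|\tilde a\|\le\lim\|a_i\|$. It is the identity on constant families from $\ell^1(H,D)$.
\end{lemma}

\begin{proof}
Finitely many distinct elements of $\tilde H$ have distinct representatives for almost all $i$, which gives the inequality. The last assertion is clear. The identity $\widetilde{ab}=\tilde a\tilde b$ holds if each $a_i$ has one term, and hence if the numbers of terms are bounded. In general, write $a_i=a_i'+a_i''$, where $a_i'$ has at most $\|a_i\|/\eps$ terms and all coefficients of $a_i''$ have norm at most $\eps$. Every coefficient of $\widetilde{a''b}$ and of $\widetilde{a''}\,\tilde b$ has norm at most $\eps\sup\|b_i\|$. Now let $\eps\to0$.
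\end{proof}

In particular, if the $w_i$ are configurations, then so is $\tilde w$. A family of cosets $c_i\subset H_i$ determines the subset $b=\{[h_i]:h_i\in c_i\}$ of $\tilde H$, which we call a \emph{block}. The blocks partition $\tilde H$, and each is a union of cosets. For a coset $c=H[h_i]$ and a bounded family $a$, define the \emph{loss}
\[
L_c(a)=\lim\|a_i\|-\|\tilde a|_c\|=\inf_{F}\,\lim\|a_i|_{H_i\setminus Fh_i}\|,
\]
where $F$ runs through the finite subsets of $H$.

\begin{lemma}\label{l:energy}
For configurations $w_i$ one has $\cE(\tilde w)\le\lim\cE(w_i)$. If equality holds, then the block of every family $(c_i)$ contains a coset $c$ with $L_c\big((w_i|_{c_i})_i\big)=0$.
\end{lemma}

\begin{proof}
Let $b$ be the block of $(c_i)$. Put $a_i=w_i|_{c_i}$ and $x_b=\lim\nu(a_i)$. Then $\tilde a=\tilde w|_b$. Finitely many distinct blocks have distinct $c_i$ for almost all $i$, so $\sum_bx_b^k\le\lim\cE(w_i)$.

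Choose a coset $c\subset b$ for which $y=\nu(\tilde w|_c)$ is maximal, and put $L=L_c(a)$. The second formula for the loss shows that $L_c$ is a seminorm, and that $L_c(va)\le\|v\|L_c(a)$ when $v\in\ell^1(H,D)$ has one term. This inequality therefore holds for all $v\in\ell^1(H,D)$ and all bounded families. In particular $L_c(ga)\ge L/C$ for $g\in G$, so that
\[
x_b\ge\lim\|ga_i\|=\|g(\tilde w|_c)\|+L_c(ga)\ge\|g(\tilde w|_c)\|+L/C .
\]
Taking the supremum over $g$ gives $x_b\ge y+L/C$.

For the other cosets $c'\subset b$ we have
\[
\sum_{c'\ne c}\nu(\tilde w|_{c'})\le C\big(\|\tilde a\|-\|\tilde a|_c\|\big)\le CL.
\]
Using the maximality of $y$, Bernoulli's inequality, and $k=2C^2$, we obtain
\[
\sum_{c'\subset b}\nu(\tilde w|_{c'})^k\le y^k+y^{k-1}CL\le\Big(y+\frac{L}{2C}\Big)^k\le\Big(x_b-\frac{L}{2C}\Big)^k .
\]
Both assertions follow by summing over the blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:packets}]
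Lemma~\ref{l:energy}, applied to a minimising sequence and a free ultrafilter, yields a configuration $w\in\ell^1(H',D')$ of least possible energy. For each coset $c=Hh_c$, define two elements of $\ell^1(H,D')$ by
\[
\xi_c=(w|_c)\,h_c^{-1},\qquad\eta_c=h_c\,(w^{-1}|_{c^{-1}}).
\]
Restricting the equality $ww^{-1}=1$ to $H$ gives $\sum_c\xi_c\eta_c=1$, with absolute convergence. Some finite partial sum $s$ is invertible in $\ell^1(H,D')$. Replacing the $\eta_c$ in it by $\eta_cs^{-1}$, we obtain a finite sum equal to $1$. It remains to show that each $\xi=\xi_c\neq0$ is a packet.

We claim that for every $\eps>0$ there is a finite $F\subset H$ such that each $g\xi$, for $g\in G$, has mass at most $\eps$ outside some translate $Fh$ with $h\in H$. If not, choose a counterexample $g_F$ for each finite $F$. Take an ultrafilter on the set of finite subsets of $H$ that refines the order filter. The configurations $g_Fw$ have least energy, so equality holds for them in Lemma~\ref{l:energy}. Consider the block of the constant family $c$. The lemma gives elements $h_F\in H$ and a finite $F_0\subset H$ such that
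\[
\lim_F\|(g_F\xi)|_{H\setminus F_0h_F}\|<\eps .
\]
Since almost every $F$ contains $F_0$, this contradicts the choice of the $g_F$.

Finally, all $g\xi$ have norm at least $3\eps_1:=\|\xi\|/C$. Let $F_1\alpha(g)$ be the translates that the claim provides for $\eps_1$. For $\eps\le\eps_1$, the translate $Fh$ that it provides for $g$ must meet $F_1\alpha(g)$, so it is contained in $FF^{-1}F_1\alpha(g)$. Thus $g\xi\alpha(g)^{-1}$ has mass at most $\eps$ outside $FF^{-1}F_1$, for all $g\in G$. Hence $\xi\in V_\alpha$.
\end{proof}

\end{document}
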